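# Sobolev Poincaré inequalities on varifolds without bounds on density or mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menne's relative isoperimetric inequality and his Sobolev Poincaré inequalities for weakly differentiable functions on varifolds require a lower bound on the density and an upper bound on the mass. It is shown that both may be replaced by a bound on the Hausdorff measure of the set where the function does not vanish. The constants do not depend on the codimension, and the mean curvature may have any summability exponent.

Moreover, approximate differentiability and the coarea formula are proven on all rectifiable varifolds of locally bounded first variation, and a question of Menne on curvature varifolds is answered.

## Introduction

### Overview

A Sobolev inequality for functions with compact support can be localised by a cut-off, at the cost of a multiple of the norm of the function on the right hand side. The central estimates of Menne's theory [Men16] assert that this term may be omitted if the function is nonzero only on a small set. They assume that the density is at least one and that the mass is bounded. It will be shown that no assumption on the multiplicity is needed if smallness is measured by Hausdorff measure.

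### Description of results

#### Setup

**General hypothesis.** *Suppose $V$ is an $m$ dimensional rectifiable varifold in an open subset $U$ of $\mathbf R^n$ and $\|\delta V\|$ is a Radon measure.*

Let $\theta_V$ denote the density of $\|V\|$ and $\alpha$ the volume of the unit ball in $\mathbf R^m$. The *size* of a set $E$ is
$$\mathbf s(E)=\mathscr H^m(E\cap\{\theta_V>0\}).$$
Consider a weakly differentiable function $f\in\mathbf T(V,Y)$, the set $E=\{f\ne0\}$, and a Borel subset $A$ of $\{x:\mathbf U(x,r)\subset U\}$. Menne proves in [Men16, 10.1 (1a)] that
$$(\|V\|\llcorner A)_{(m/(m-1))}(f)\le\Gamma\big(\|V\|_{(1)}(V\mathbf Df)+\|\delta V\|_{(1)}(f)\big),$$
with $\Gamma$ depending on $M$, provided that $\theta_V\ge1$ almost everywhere, $n\le M$, $1\le Q\le M$, and
$$\|V\|(E)\le(Q-M^{-1})\alpha r^m,\qquad \|V\|(E\cap\{\theta_V<Q\})\le r^m/\Gamma .$$
His estimates for exponents $q>1$ additionally require the mean curvature to be small in $\mathbf L_m$.

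#### Embedding results

**Sobolev Poincaré inequality, see 5.1.** *Suppose $1\le q<m$ and $0<\varepsilon<1$. Then the following holds for some $\Gamma$ depending only on $m$, $q$, and $\varepsilon$.*

*Let $V$ satisfy the general hypothesis, with $\|\delta V\|$ absolutely continuous with respect to $\|V\|$ if $q>1$, and assume one of three conditions.*

- (A) $\mathbf s(E\cap\mathbf U(a,r))\le\frac14(1-\varepsilon)\alpha r^m$ *for $a\in A$.*
- (B) $\mathbf s(E\cap\mathbf U(a,\sigma))\le(1-\varepsilon)\alpha\sigma^m$ *for $a\in A$ and $r/\Gamma\le\sigma\le r$.*
- (C) $\|V\|(E)\le(1-\varepsilon)Q\alpha r^m$ *and* $\mathbf s(E\cap\{\theta_V<Q\})\le r^m/\Gamma$ *for some $0<Q<\infty$.*

*Then*
$$(\|V\|\llcorner A)_{(mq/(m-q))}\big(\theta_V^{1/m}f\big)\le\Gamma\big(\|V\|_{(q)}(V\mathbf Df)+\|V\|_{(q)}(|\mathbf h(V,\cdot)|f)\big),$$
*where the last summand is replaced by $\|\delta V\|_{(1)}(f)$ if $q=1$.*

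Conditions (A) and (B) involve neither density nor mass. Condition (C) contains Menne's hypotheses, with the lower density bound and the bounds on $Q$ and $n$ removed. The factor $1-\varepsilon$ in (B) and (C) cannot be replaced by any number larger than $1$.

A part of the mean curvature which is small in $\mathbf L_m$ with respect to size may be omitted from the right hand side. Theorem 5.1 also contains a Poincaré inequality for every $1\le q<\infty$ and a supremum estimate for $q>m$. A relative isoperimetric inequality and a version with several medians follow, see 5.4 and 5.5.

Local inequalities of this kind originate with Hutchinson [Hut90]. For height functions on integral varifolds, intermediate exponents of the mean curvature were treated in [Men10]. Their study for general functions is proposed in the introduction of [Men16].

The later results closest to the present ones are global. Menne and Scharrer [MSc18, §3] bound the mass by the size and the total first variation, extending Allard [All72] and Michael and Simon [MS73]. Firester and Tsiamis [FT26] do so for anisotropic integrands. Brendle's constant [Bre21] is carried over to varifolds by Santilli [San26] and Tsiamis [Tsi26]. Localising these inequalities by a cut-off produces exactly the term which is removed here. The oscillation estimate of [MSc17] assumes a lower density bound.

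#### Differentiability

**Approximate differentiability and coarea formula, see 6.1 and 6.2.** *The theorems [Men16, 11.2, 12.2] hold under the general hypothesis alone.*

**Differentiability in Lebesgue spaces, see 6.3 and 6.4.** *If $V$ has locally finite size, $1<q<m$, $\delta V$ is represented by $\mathbf h(V,\cdot)$, and $\mathbf h(V,\cdot)$, $|\mathbf h(V,\cdot)|f$, and $V\mathbf Df$ are locally $q$-th power summable, then $f$ is almost everywhere differentiable in the Lebesgue space with exponent $mq/(m-q)$ and weight $\theta_V^{1/m}$.*

Applied to the tangent plane map of a curvature varifold, this answers the question in [Men16, 15.12] affirmatively.

### Possible lines of further study

The natural conjecture is that the factor $\frac14$ in (A) may be replaced by $1$. This is not proven here. The results place the optimal factor between $\frac14$ and $1$ in all dimensions and codimensions, and (B) reaches $1$ at the price of a range of radii.

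### Organisation of the paper

Section 2 constructs two kinds of potentials. The first yields global inequalities in Section 3. Both are combined to barriers in Section 4. Sections 5 and 6 contain the results described above.

## 1 Notation

The notation is that of [Fed69] and [Men16]. In particular, $\mathbf U(a,r)$ and $\mathbf B(a,r)$ are open and closed balls, $\mu_{(p)}(f)$ is the $\mathbf L_p(\mu)$ seminorm, and $P_\natural$ is the orthogonal projection onto $P$. The space $\mathbf T(V,Y)$ and the derivative $V\mathbf Df$ are defined in [Men16, 8.3]. The exponent $m/(m-1)$ means $\infty$ if $m=1$.

For $u$ of class $2$, the sum of the $m$ smallest eigenvalues of its Hessian is denoted by
$$\Delta_mu(x)=\inf\{P_\natural\bullet D^2u(x):P\in\mathbf G(n,m)\}.$$
This operator is superadditive, and it is nonnegative on convex functions.

*Vitali's theorem* refers to the fact that a family of balls with bounded radii has a countable disjointed subfamily whose fivefold enlargements cover its union.

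**1.1.** Suppose $V$ satisfies the general hypothesis. Let $\theta_V(x)=\boldsymbol\Theta^m(\|V\|,x)$ where this density exists and is finite, and $\theta_V(x)=0$ elsewhere. The Borel set $S(V)=\{\theta_V>0\}$ is countably $(\mathscr H^m,m)$ rectifiable, and $\|V\|=\theta_V\mathscr H^m$, see [All72, 3.5].

**1.2.** If $\mathbf B(a,\varrho)\subset U$ and $0<s\le\varrho$, then [Men16, 4.5, 4.6] imply
$$s^{-m}\|V\|\,\mathbf B(a,s)\le\varrho^{-m}\|V\|\,\mathbf B(a,\varrho)+\int_s^\varrho\sigma^{-m}\|\delta V\|\,\mathbf B(a,\sigma)\,d\sigma .$$

**1.3.** The usual rules for norms, truncations, and compositions of weakly differentiable functions, and for their sums and products with Lipschitzian functions, are in [Men16, 8.6, 8.12–8.16, 8.20]. In particular, $V\mathbf Df=0$ almost everywhere on $\{f=0\}$.

If $g\in\mathbf T(V)$ is bounded and nonnegative, then the varifold $W=gV$ satisfies $\theta_W=g\theta_V$ at $\mathscr H^m$ almost all points and, by [Men16, 8.18],
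$$\|\delta W\|\le|V\mathbf Dg|\,\|V\|+g\,\|\delta V\|.$$

## 2 Potentials

This section provides Lipschitzian functions $u$ for which $\Delta_mu$ is large on a given set.

**2.1 Definition.** Suppose $g:\mathbf R^n\to[0,\infty)$. Consider countable families of balls $\mathbf B(a_i,\varrho_i)$ and positive numbers $\lambda_i$ such that every $x$ with $g(x)>0$ lies in some $\mathbf B(a_i,\varrho_i)$ with $\lambda_i\ge g(x)$.

Then $\mathbf c(g)$ denotes the infimum of $(\sum_i\lambda_i^m\varrho_i^m)^{1/m}$ over these families. For a set $T$, $\mathbf c(T)$ refers to its characteristic function.

Evidently $\mathbf c(T\cup T')\le\mathbf c(T)+\mathbf c(T')$. Covering the sets $\{2^{i-1}<g\le2^i\}$ as in the definition of $\mathscr H^m$ yields
$$\mathbf c(g)\le4\alpha^{-1/m}\mathscr H^m_{(m)}(g)\quad\text{for Borel functions }g.$$

**2.2 Lemma.** *Suppose $\mathbf c(g)<d<\infty$.*

*Then there are smooth convex functions $\psi_j:\mathbf R^n\to\mathbf R$ with $\operatorname{Lip}\psi_j\le Cd$, where $C$ depends only on $m$, such that each $x$ satisfies $\Delta_m\psi_j(x)\ge g(x)$ for all large $j$.*

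*Proof.* Choose a nonempty family as in 2.1 with $\sum_i\lambda_i^m\varrho_i^m<d^m$. It suffices to achieve $\Delta_m\psi_j\ge\lambda_i$ on $\mathbf B(a_i,\varrho_i)$ for $i\le j$.

The theorems of Brenier and McCann [Vil03, Theorems 2.12 and 4.8] give the following. If $F\ge0$ has compact support in $\mathbf R^m$ and $\int F\,d\mathscr L^m=\alpha L^m>0$, then there is a convex function $\varphi:\mathbf R^m\to\mathbf R$ with $\operatorname{Lip}\varphi\le L$ whose pointwise Hessian satisfies $\det D^2\varphi\ge F$ almost everywhere.

For $G\in\operatorname{Hom}(\mathbf R^n,\mathbf R^m)$, apply this to
$$F=\sum_{i\le j}\lambda_i^m\,1_{\mathbf B(Ga_i,\,4\sqrt m\varrho_i)},$$
so that $L\le4\sqrt m\,d$. Mollify $\varphi$ at the scale $\sqrt m\min_{i\le j}\varrho_i$. The distributional Hessian of a convex function dominates its pointwise Hessian, and $\det^{1/m}$ is monotone and concave on nonnegative matrices. Hence the mollified function satisfies $\det^{1/m}D^2\varphi\ge\lambda_i$ on $\mathbf B(Ga_i,3\sqrt m\varrho_i)$.

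This ball contains $\mathbf B(G'a_i,2\sqrt m\varrho_i)$ for all $G'$ near $G$. Therefore one can select smooth convex functions $\varphi_G$, the choice being constant on the members of a countable Borel partition, such that
$$\varphi_G(0)=0,\qquad \operatorname{Lip}\varphi_G\le4\sqrt m\,d,\qquad {\det}^{1/m}D^2\varphi_G\ge\lambda_i\ \text{ on }\mathbf B(Ga_i,2\sqrt m\varrho_i).$$
Their derivatives of each positive order are bounded uniformly in $G$.

Now let $G$ have independent standard normal entries, and put $\psi(x)=\mathbb E\,\varphi_G(Gx)$. This function is smooth and convex. Since $\mathbb E|Gv|^2=m|v|^2$, it satisfies $\operatorname{Lip}\psi\le4md$.

For $P\in\mathbf G(n,m)$, the number $\det^{1/m}(GP_\natural G^*)$ is almost surely positive, and its law depends only on $m$. It thus exceeds some $c=c(m)>0$ with probability at least $3/4$. If $x\in\mathbf B(a_i,\varrho_i)$, then $|Gx-Ga_i|\le2\sqrt m\varrho_i$ with probability at least $3/4$. The inequality between arithmetic and geometric means gives
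$$P_\natural\bullet D^2\psi(x)=\mathbb E\operatorname{trace}\big(GP_\natural G^*\,D^2\varphi_G(Gx)\big)\ge mc\lambda_i/2 .$$
Take $\psi_j=2\psi/(mc)$. ∎

**2.3 Remark.** Averaging optimal transport over projections is due to Castillon [Cas10]. Averages over projections also underlie [FT26], and Gaussian linear maps are used in [LWZ26].

**2.4 Lemma.** *Suppose $0<\varepsilon<1$, $\gamma=\varepsilon/(10m)$, $1\le\Lambda<\infty$, and $S$ is a countably $(\mathscr H^m,m)$ rectifiable Borel subset of $\mathbf U(0,1)$ with*
$$\mathscr H^m(S\cap\mathbf B(x,\sigma))\le\Lambda\alpha\sigma^m\quad\text{for }x\in\mathbf R^n,\ \sigma>0 .$$
*Suppose also that either*

- (a) $\mathscr H^m(S)\le\frac14(1-\varepsilon)\alpha$, *or*
- (b) $\mathscr H^m(S\cap\mathbf U(0,\sigma))\le(1-\varepsilon)\alpha\sigma^m$ *for $0<\sigma\le1$.*

*Then there are a number $\beta$ depending only on $m$ and $\varepsilon$, functions $w_j:\mathbf R^n\to\mathbf R$ of class $2$, and Borel functions $e_j:\mathbf R^n\to[0,1]$ tending to $0$ at $\mathscr H^m$ almost all points of $S$, such that for large $j$*
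$$w_j(0)\ge\gamma,\qquad w_j(x)\le-\gamma|x|\ \text{ if }|x|\ge1-\gamma,$$
$$|Dw_j|\le\beta\Lambda\ \text{ on }\mathbf B(0,1),\qquad \Delta_mw_j\ge\gamma-\beta e_j\ \text{ on }\{w_j\ge-\gamma\}.$$

*Proof.* Two facts will be used repeatedly. Firstly, $S$ has density $1$ at $\mathscr H^m$ almost all of its points [Fed69, 3.2.19]. Secondly, by Fubini's theorem, upper bounds for the measure of concentric balls give the corresponding upper bound for the integral of a nonnegative, radially nonincreasing function.

*Case (a).* For a continuous, nonincreasing function $\omega\ge0$ on $[0,\infty)$, put
$$\bar\omega(\sigma)=m\int_0^1\omega(\sigma u)u^{m-1}\,du\ge\omega(\sigma),\qquad k(x)=\int_0^{|x|}\sigma\bar\omega(\sigma)\,d\sigma .$$
The Hessian of $k$ has the eigenvalue $m\omega-(m-1)\bar\omega$ in the radial direction and $\bar\omega$ in the directions orthogonal to it. Hence $k$ is of class $2$ and $\Delta_mk(x)=m\omega(|x|)$.

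Let $t=1-10\gamma$, $R=4^{-1/m}t$, and $\mu=\alpha^{-1}\mathscr H^m\llcorner S$. Then $\mu(\mathbf R^n)\le R^m$. Let $\tau\in[0,R]$ be the largest number with $\mu\,\mathbf B(0,\tau)\ge\tau^m$. The measure $\mu'=\mu\llcorner\{b:|b|>\tau\}$ satisfies
$$\mu'\,\mathbf B(0,\sigma)\le\min\{\sigma,R\}^m-\tau^m\quad\text{for }\sigma\ge\tau. \tag{1}$$

Let $k_j$ correspond to a function $\omega$ which equals $j^m$ on $[0,j^{-1}-j^{-2}]$ and $0$ on $[j^{-1},\infty)$. Let $l_j$ correspond to one which equals $1$ on $[0,\tau]$ and $0$ on $[\tau+j^{-1},\infty)$. Their radial derivatives satisfy
$$0\le k_j'(\sigma)\le\sigma^{1-m},\qquad 0\le l_j'(\sigma)\le\min\big\{2,\ \sigma^{1-m}\min\{\sigma,\tau\}^m+m/j\big\}.$$
Define $\phi_j=l_j+k_j*\mu'$. Then $\Delta_m\phi_j\ge0$ and $|D\phi_j|\le2+m\Lambda$. Moreover, $\liminf_j\Delta_m\phi_j\ge m$ almost everywhere on $S$. This comes from $l_j$ on $\mathbf B(0,\tau)$ and from $k_j*\mu'$ elsewhere.

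Suppose $\varrho=|x|\ge t$, and let $F_\varrho(u)=\int_u^{u+\varrho}\sigma^{1-m}d\sigma$, a nonincreasing function of $u$. Since $k_j(x-b)-k_j(-b)\le F_\varrho(|b|)$, (1) gives
$$(k_j*\mu')(x)-(k_j*\mu')(0)\le\int_\tau^RF_\varrho(u)\,mu^{m-1}du .$$
Fubini's theorem gives $l_j(x)\le\int_0^\tau F_\varrho(u)\,mu^{m-1}du+m\varrho/j$. Together,
$$\phi_j(x)-\phi_j(0)\le I(\varrho)+m\varrho/j,\qquad\text{where } I(\varrho)=\int_0^RF_\varrho(u)\,mu^{m-1}du .$$

Next, $I(t)\le t^2/2$ will be verified. By homogeneity one may take $t=1$ for this purpose.

- If $m=1$, then $I(1)=1/4$.
- If $m=2$, then $F_1(u)\le u^{-1/2}$, so $I(1)\le\frac43\,2^{-3/2}<\frac12$.
- If $m=3$, then $F_1(u)=u^{-1}(1+u)^{-1}\le\frac12u^{-3/2}$, so $I(1)\le R^{3/2}=\frac12$.
- If $m\ge4$, then $F_1(u)\le u^{2-m}/(m-2)$, so $I(1)\le\frac12(1-2/m)^{-1}4^{-2/m}\le\frac12$. Here $4^{-y}\le1-y$ for $0\le y\le\frac12$ was used.

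As $I$ is concave and $I(0)=0$, it follows that $I(\varrho)\le t\varrho/2$ for $\varrho\ge t$. Define
$$w_j(x)=\phi_j(x)-\phi_j(0)-\tfrac12(1-\gamma)|x|^2+\gamma,\qquad e_j=(1-\Delta_m\phi_j/m)^+ .$$
If $|x|\ge1-\gamma$ and $m/j\le\gamma$, then
$$w_j(x)\le|x|\big(t/2+\gamma-\tfrac12(1-\gamma)^2+2\gamma\big)\le-\gamma|x| .$$
The other assertions hold with $\beta=m+3$.

*Case (b).* Let $\mu=\mathscr H^m\llcorner S$ and $p_s(x)=(4\pi s)^{-m/2}\exp(-|x|^2/4s)$. For $P\in\mathbf G(n,m)$,
$$P_\natural\bullet D^2p_s(x)=\Big(\frac{|P_\natural x|^2}{4s^2}-\frac m{2s}\Big)p_s(x)\le\partial_sp_s(x).$$
With $b=20m/\varepsilon$, define
$$v_j=1-\int_{1/j}^\infty be^{-bs}\,p_s*\mu\,ds,\qquad e_j=(1-e^{-b/j}p_{1/j}*\mu)^+ .$$
Then $e_j\to0$ almost everywhere on $S$, and integration by parts in $s$ yields $\Delta_mv_j\ge b(v_j-e_j)$.

The hypotheses give $p_s*\mu\le\Lambda$ and $(p_s*\mu)(0)\le1-\varepsilon$. Hence $v_j(0)\ge\varepsilon$. Since $|Dp_s|\le Cs^{-1/2}p_{2s}$ with $C=C(m)$, also $|Dv_j|\le C(\pi b)^{1/2}\Lambda$.

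Take $w_j(x)=v_j(x)-2|x|^2-\varepsilon/2$. As $v_j\le1$ and $\gamma\le1/10$, the first three assertions follow. On $\{w_j\ge-\gamma\}$ one has $v_j\ge\varepsilon/4$, hence $\Delta_mw_j\ge5m-be_j-4m\ge\gamma-be_j$. ∎

**2.5 Remark.** The kernels are those of the monotonicity identity and of Huisken's monotonicity formula. Functions with $\Delta_mu\ge0$ are the $m$-plurisubharmonic functions of Harvey and Lawson [HL13].

## 3 Varifolds with compact support

The global inequalities are needed in a form which is homogeneous in the density.

**3.1 Theorem.** *Suppose $W$ satisfies the general hypothesis and has compact support.*

*Then the following holds with $C$ depending only on $m$ in (1), and only on $m$ and $q$ in (2).*

1. $\mathscr H^m_{(m/(m-1))}(\theta_W)\le C\,\|\delta W\|(U)$.
2. *If $1<q<m$ and $\|\delta W\|\le k\|W\|$, then* $\mathscr H^m_{(m/(m-q))}(\theta_W)\le C\int k^q\,d\|W\|$.

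*Proof.* Assume $U=\mathbf R^n$ and write $\mu=\|W\|$. For a nonnegative Borel function $g$, test $\delta W$ with the gradients of the functions in 2.2. Fatou's lemma and 2.1 give
$$\int g\theta_W\,d\mathscr H^m\le C\,\mathscr H^m_{(m)}(g)\,\|\delta W\|(\mathbf R^n).$$
This implies (1) by duality.

To prove (2), let $X_j$, for integers $j$, be the union of all balls $\mathbf B(a,s)$ with $\mu\,\mathbf B(a,s)>2^j\alpha s^m$. This set is open. Define $R_j\ge 0$ by $\mu(X_j)=2^j\alpha R_j^m$, so that $R_{j+1}\le2^{-1/m}R_j$.

Consider a ball $\mathbf B(a,s)$ contributing to $X_{j+1}$, and put $\vartheta(\sigma)=\mu\,\mathbf B(a,\sigma)/(\alpha\sigma^m)$. Then $\vartheta(\sigma)\le2^j$ for $\sigma\ge R_j$, so $s<R_j$. With $c=2\cdot5^m$, some $\sigma\in[s,R_j]$ satisfies
$$\mu\,\mathbf B(a,5\sigma)\le cR_j\,\|\delta W\|\,\mathbf B(a,\sigma).$$
Otherwise, by 1.2, the finite number $M=\sup_{\sigma\ge s}\vartheta(\sigma)$ would satisfy $M\le2^j+M/2$, contrary to $M>2^{j+1}$.

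Let $K_j=\{2cR_jk>1\}$. The contribution of the complement of $K_j$ may be absorbed on the left. Vitali's theorem then gives
$$2^{j+1}\alpha R_{j+1}^m=\mu(X_{j+1})\le2cR_j\int_{K_j}k\,d\mu .$$
Put $d_j=2^{j+1}R_{j+1}^mR_j^{-q}$ if $R_j>0$, and $d_j=0$ otherwise. Since $q>1$ and $R_j$ decreases geometrically,
$$\sum_jd_j\le\frac{2c}\alpha\int k\sum_{j:\,2cR_jk>1}R_j^{1-q}\,d\mu\le C\int k^q\,d\mu .$$

The numbers $b_j=2^jR_j^{m-q}$ satisfy
$$b_{j+1}=d_j^{1-q/m}(2b_j)^{q/m},\qquad b_j\le2^{jq/m}(\mu(\mathbf R^n)/\alpha)^{1-q/m}.$$
Thus the sums $\sum_{j\le J}b_j$ are finite, and Hölder's inequality bounds them by $2^{q/(m-q)}\sum_jd_j$.

Finally, $\theta_W\le\sum_j2^j1_{\{\theta_W>2^j\}}$ and $\mathscr H^m\{\theta_W>2^j\}\le\alpha R_j^m$. By Minkowski's inequality, the left hand side of (2) is at most $\alpha^{1-q/m}\sum_jb_j$. ∎

**3.2 Remark.** Statement (1) is of a known type, compare [MSc18, §3] and [San26]. The selection of balls in (2) is that of [MS73], in the form given in [MSc18, §3].

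## 4 Barriers

In this section the potentials are turned into vector fields with compact support. Their tangential divergence has no negative part in the limit, so no cut-off error arises.

Throughout the section, $W$ satisfies the general hypothesis, and $h$ is a nonnegative, real valued, locally $\|W\|$ summable Borel function.

**4.1 Definition.** Suppose $a\in U$ and $c>0$.

Then a *$c$ barrier at $a$* consists of a compact set $K\subset U$, functions $u_j:\mathbf R^n\to\mathbf R$ of class $2$, and Borel functions $e_j\ge0$ such that
$$u_j(a)\ge c,\qquad\{u_j>0\}\subset K,\qquad \int_Ke_j\,d\|W\|\to0,$$
$$|Du_j|\le1\quad\text{and}\quad\Delta_mu_j\ge c+h-e_j\qquad\text{on }\{u_j>0\}.$$
In particular, $u_j\ge c/2$ on $\mathbf B(a,c/2)$.

**4.2 Lemma.** *Suppose there is a $c$ barrier at each point of a set $A$, $\nu$ is a Radon measure with $\|\delta W\|\le h\|W\|+\nu$, $1\le q<\infty$, $0\le\kappa<\infty$, and*
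$$\int\eta\,d\nu\le\kappa\Big(\int\eta\,d\|W\|\Big)^{1-1/q}$$
*for all continuous $\eta:U\to[0,1]$ with compact support, where $0^0=1$.*

*Then* $\|W\|(\{x:\operatorname{dist}(x,A)<c/2\})^{1/q}\le\kappa/c$.

*Proof.* Let $Z$ be a compact subset of the set in question with $\|W\|(Z)>0$. Cover it by balls $\mathbf U(a_i,c/2)$ with $a_1,\dots,a_J\in A$. Let $(K_i,u_{i,j},e_{i,j})$ be barriers at these points.

Let $\Phi:\mathbf R^J\to\mathbf R$ be a mollification of $y\mapsto\max\{c/4,y_1,\dots,y_J\}$ at the scale $c/8$. Then $\Phi$ is convex, $D_i\Phi\ge0$, and $\sum_iD_i\Phi\le1$. Moreover, $D_i\Phi(y)=0$ if $y_i\le0$, and $\sum_iD_i\Phi(y)=1$ if $\max_iy_i\ge c/2$.

With $u=(u_{1,j},\dots,u_{J,j})$, define
$$X_j=\operatorname{grad}(\Phi\circ u),\qquad\eta_j=\sum_iD_i\Phi\circ u .$$
Both are of class $1$ with support in $\bigcup_iK_i$. One has $|X_j|\le\eta_j\le1$, and $\eta_j=1$ on $Z$. The convexity of $\Phi$ gives
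$$P_\natural\bullet DX_j\ge\sum_i(D_i\Phi\circ u)\,\Delta_mu_{i,j}\ge\eta_j(c+h)-\sum_i1_{K_i}e_{i,j}\quad\text{for }P\in\mathbf G(n,m).$$
On the other hand, $\delta W(X_j)\le\int\eta_jh\,d\|W\|+\int\eta_j\,d\nu$. The terms involving $h$ cancel. Hence $I_j=\int\eta_j\,d\|W\|$ satisfies
$$cI_j\le\kappa I_j^{1-1/q}+o(1)\quad\text{as }j\to\infty .$$
Since $I_j\ge\|W\|(Z)>0$, the conclusion follows. ∎

**4.3 Remark.** Truncated barriers serve as test functions in the maximum principles of White [Whi16]. The present barriers are built from the size measure of the varifold itself.

**4.4 Lemma.** *Suppose $0<\varepsilon<1$. Then the following holds for some $0<c<1$ depending only on $m$ and $\varepsilon$.*

*Assume $0<\varrho\le1$, $\mathbf U(a,\varrho)\subset U$, $S$ is a Borel subset of $S(W)\cap\mathbf U(a,\varrho)$, $T\subset U$,*
$$\|W\|(\mathbf U(a,\varrho)\setminus(S\cup T))=0,\qquad\mathbf c(T)\le c\varrho,\qquad\int_{S(W)}h^m\,d\mathscr H^m\le c,$$
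*and either*

- (a) $\mathscr H^m(S)\le\frac14(1-\varepsilon)\alpha\varrho^m$, *or*
- (b) $\mathscr H^m(S\cap\mathbf U(a,\sigma))\le(1-\varepsilon)\alpha\sigma^m$ *for $c\varrho\le\sigma\le\varrho$.*

*Then there is a $c\varrho$ barrier at $a$.*

*Proof.* By translation and the rescaling $u\mapsto\varrho u(\cdot/\varrho)$, assume $a=0$ and $\varrho=1$. Let $h_0=h$ on $S(W)$ and $h_0=0$ elsewhere. Take $\gamma$ and $\beta$ from 2.4.

For $\Lambda\ge1$, let $T'$ be the set of $x\in S$ such that $\mathscr H^m(S\cap\mathbf B(x,\sigma))>2^{-m}\Lambda\alpha\sigma^m$ for some $\sigma>0$. It is relatively open in $S$. Since $\mathscr H^m(S)\le\alpha$, Vitali's theorem gives $\mathbf c(T')\le10\Lambda^{-1/m}$. The set
$$S'=S\setminus(T'\cup\mathbf U(0,c))$$
satisfies the hypotheses of 2.4, which provides $w_j$ and $e_j$.

Let $L=\beta\Lambda+1$ and $T''=T\cup T'\cup\mathbf U(0,c)$. Choose first $\Lambda$ large and then $c\le\gamma/L$ small, both depending only on $m$ and $\varepsilon$. Applying 2.2 to $\beta1_{T''}$ and to $Lh_0$ and adding the results, one obtains smooth convex functions $\psi_j$ with
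$$\psi_j(0)=0,\qquad\operatorname{Lip}\psi_j\le\gamma,\qquad\liminf_j\Delta_m\psi_j\ge\beta1_{T''}+Lh_0 .$$

For large $j$, define $u_j=(w_j+\psi_j)/L$. Then $u_j(0)\ge c$ and $\{u_j>0\}\subset K=\mathbf B(0,1-\gamma)$. On $\{u_j>0\}$ one has $|Du_j|\le1$ and $w_j\ge-\gamma$. Hence, on this set,
$$\Delta_mu_j\ge c+h-e_j',\qquad\text{where }e_j'=\big(h+(\beta e_j-\Delta_m\psi_j)/L\big)^+ .$$
The functions $e_j'$ are bounded by $h+\beta$. They tend to $0$ at $\|W\|$ almost all points of $S'\cup T''$, hence of $K$. Dominated convergence completes the proof. ∎

## 5 Local embeddings

This section contains the main theorem, followed by its versions for sets and for several medians.

**5.1 Theorem.** *Suppose $m$ is a positive integer, $1\le q<\infty$, and $0<\varepsilon<1$. Then the following holds for some finite $\Gamma$ depending only on these three numbers.*

*Assume $V$ satisfies the general hypothesis, $Y$ is a finite dimensional normed space, $f\in\mathbf T(V,Y)$, $E=\{f\ne0\}$, $0<r<\infty$, $A$ is a Borel subset of $\{x:\mathbf U(x,r)\subset U\}$, and one of the conditions (A), (B), (C) of the introduction holds.*

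*Assume also that $h\in\mathbf L_q^{\rm loc}(\|V\|)$ is a nonnegative Borel function and $\nu$ is a Radon measure with*
$$\|\delta V\|\le h\|V\|+\nu,\qquad\int_{E\cap S(V)}h^m\,d\mathscr H^m\le\Gamma^{-1}.$$
*If $q=1$, let $\kappa=\|V\|_{(1)}(V\mathbf Df)+\int|f|\,d\nu$. If $q>1$, assume $\nu=k\|V\|$ and let $\kappa=\|V\|_{(q)}(\|V\mathbf Df\|+k|f|)$. Here $f$ is taken to be a Borel function.*

*Then the following three statements are true.*

1. $(\|V\|\llcorner A)_{(q)}(f)\le\Gamma r\kappa$.
2. *If $q<m$ or $q=m=1$, then* $(\|V\|\llcorner A)_{(mq/(m-q))}(\theta_V^{1/m}f)\le\Gamma\kappa$.
3. *If $q>m$ and $h=0$, then* $(\|V\|\llcorner A)_{(\infty)}(\theta_V^{1/q}f)\le\Gamma r^{1-m/q}\kappa$.

*Proof.* Assume $r=1$ and $\kappa<\infty$. Replacing $f$ by $\min\{|f|,i\}$ and letting $i\to\infty$, assume that $f$ is real valued, nonnegative, and bounded. As $\kappa$ is used only as an upper bound, assume $\kappa>0$.

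The letter $C$ denotes numbers depending only on $m$, $q$, and $\varepsilon$. A small number $0<\xi\le1$ with the same dependence is fixed in Steps 1 and 2, where $C$ does not depend on it. The number $\Gamma\ge\xi^{-m}$ is chosen last.

**Step 1.** *Absorption of $h$.*

Suppose $W=gV$, where $g\in\mathbf T(V)$ is bounded, nonnegative, and zero outside $E$ and outside a compact subset of $U$. Suppose $\|\delta W\|\le h\|W\|+\nu'$. For $p=1$, and for $p=q$ if $q<m$, Hölder's inequality gives
$$\int h^p\,d\|W\|\le\xi^p\,\mathscr H^m_{(m/(m-p))}(\theta_W).$$
The left hand side is finite. If $\xi$ is small, 3.1 therefore implies
$$\mathscr H^m_{(m/(m-1))}(\theta_W)\le C\nu'(U),\qquad\int h\,d\|W\|\le C\xi\,\nu'(U). \tag{2}$$
If $1<q<m$ and $\nu'=k'\|W\|$, it also implies
$$\mathscr H^m_{(m/(m-q))}(\theta_W)\le C\int(k')^q\,d\|W\| . \tag{3}$$

**Step 2.** *Let $y=0$ in cases (A) and (B). In case (C), normalise $Q=1$ and let $y=\kappa/\xi$. Then $W=((f-y)^+)^qV$ has a $c$ barrier at each point of $A$, for some $c=c(m,\varepsilon)>0$.*

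In cases (A) and (B), this is 4.4 with $\varrho=1$, $S=S(W)\cap\mathbf U(a,1)$, and $T=\varnothing$.

In case (C), the normalisation is possible because dividing $V$ and $\nu$ by $Q$ multiplies both sides of each conclusion by $Q^{-1/q}$. Put
$$\lambda=\varepsilon/(4m),\qquad U_\sigma=\{x:\mathbf B(x,\sigma)\subset U\},\qquad W_0=\min\{f/y,1\}V .$$
Then $\|W_0\|(U)\le(1-\varepsilon)\alpha$. By 1.3 and Hölder's inequality on $E$,
$$\|\delta W_0\|\le h\|W_0\|+\nu_0,\qquad\nu_0=y^{-1}(|V\mathbf Df|\,\|V\|+f\nu),\qquad\nu_0(U)\le C\xi .$$
For compact $K\subset U_\lambda$, apply (2) to $\zeta W_0$, where $\zeta=(1-2\operatorname{dist}(\cdot,K)/\lambda)^+$ and $\nu'=\nu_0+2\lambda^{-1}\|W_0\|$. This yields $\int_Kh\,d\|W_0\|\le C\xi$. Consequently,
$$\|\delta W_0\|(U_\lambda)\le C\xi .$$

Let $T=U_{1-2\lambda}\cap\{\theta_{W_0}\ge1\}$. For $x\in T$, the ball $\mathbf B(x,1-3\lambda)$ lies in $U_\lambda$. Since $(1-\varepsilon)(1-3\lambda)^{-m}\le1-\varepsilon/4$, 1.2 gives
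$$\alpha\varepsilon/4\le\int_0^{1-3\lambda}\sigma^{-m}\|\delta W_0\|\,\mathbf B(x,\sigma)\,d\sigma .$$
Thus $\|\delta W_0\|\,\mathbf B(x,\sigma)\ge\alpha\varepsilon\sigma^m/4$ for some $0<\sigma\le1-3\lambda$. By Vitali's theorem, $\mathbf c(T)^m\le C\xi$.

If $a\in A$, then $\mathbf U(a,\lambda)\subset U_{1-2\lambda}$. At $\|W\|$ almost all points of this ball one has $f>y$ and $\theta_{W_0}=\theta_V$. These points therefore lie in $T$ or in $E\cap\{0<\theta_V<1\}$, and the latter set has $\mathscr H^m$ measure at most $\Gamma^{-1}$. For small $\xi$ and large $\Gamma$, 4.4 (a) applies with $\varrho=\lambda$.

**Step 3.** *Proof of (1).*

Let $g=(f-y)^+$. Then $\|\delta W\|\le h\|W\|+\nu'$, where
$$\nu'=qg^{q-1}|V\mathbf Dg|\,\|V\|+g^q\nu .$$
Hölder's inequality gives $\int\eta\,d\nu'\le q\kappa(\int\eta\,d\|W\|)^{1-1/q}$ for $0\le\eta\le1$. Let $A'=\{x:\operatorname{dist}(x,A)<c/2\}$, a subset of $U$. By 4.2, $(\|V\|\llcorner A')_{(q)}(g)\le q\kappa/c$.

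Now $f\le g+y1_E$, and either $y=0$ or $y\|V\|(E)^{1/q}\le\alpha^{1/q}\kappa/\xi$. Hence
$$(\|V\|\llcorner A')_{(q)}(f)\le C\kappa . \tag{4}$$

**Step 4.** *Proof of statement (2).*

For compact $K\subset A$, let $\zeta=(1-4\operatorname{dist}(\cdot,K)/c)^+$ and $W_1=(\zeta f)^qV$. By 1.3 and (4), $\|\delta W_1\|\le h\|W_1\|+\nu'$, where $\nu'(U)\le C\kappa$ if $q=1$. If $q>1$, one may take $\nu'=k'\|W_1\|$ with
$$k'=q\,|V\mathbf D(\zeta f)|/(\zeta f)+k\ \text{ on }\{\zeta f>0\},\qquad\|W_1\|_{(q)}(k')\le C\kappa .$$
Since
$$\mathscr H^m_{(m/(m-q))}(\theta_{W_1})^{1/q}=\|V\|_{(mq/(m-q))}(\theta_V^{1/m}\zeta f),$$
the assertion follows from Step 1 by exhausting $A$ with compact sets.

**Step 5.** *Proof of statement (3).*

Let $W_2=f^qV$. By 1.3, $\|\delta W_2\|(B)\le q\kappa\|W_2\|(B)^{1-1/q}$ for Borel sets $B$. For $a\in A$ and $0<s<c/4$, let $M$ be the supremum of $\sigma^{-m}\|W_2\|\,\mathbf B(a,\sigma)$ over $s\le\sigma\le c/4$. By 1.2 and (4),
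$$M\le C\kappa^q+q\kappa M^{1-1/q}\int_0^1\sigma^{-m/q}\,d\sigma .$$
Hence $M\le C\kappa^q$. Letting $s\to0$ gives $\theta_{W_2}\le C\kappa^q$ on $A$. ∎

**5.2 Remark.** The hypotheses of [Men16, 10.1 (1)] imply (C) with $\varepsilon=M^{-2}/2$, since $\mathbf s\le\|V\|$ when $\theta_V\ge1$ almost everywhere. Thus 5.1 (2) contains the interior case of [Men16, 10.1 (1a)], and that of (1c) apart from the dependence of $\Gamma$ on $q$. Taking $f=1$, it also contains [Men16, 7.8] for $m>1$. The supremum estimates [Men16, 10.1 (1b), (1d)] are not subsumed, because 5.1 (3) requires $h=0$.

**5.3 Remark.** Let $V$ correspond to a plane through $0$ in $U=\mathbf U(0,r+\sigma)$, with $\sigma>0$ small, and let $f=1$ and $A=\mathbf B(0,\sigma)$. Then $\kappa=0$ and the conclusions fail. Hence none of the factors in front of $\alpha$ in (A), (B), and (C), apart from $Q$, may be replaced by a number larger than $1$.

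**5.4 Corollary.** *Suppose $E$ is a Borel set, and $V$, $E$, $r$, $A$, $h$, and $\nu$ satisfy the hypotheses of 5.1 with $q=1$. Let $V\partial E=(\delta V)\llcorner E-\delta(1_EV)$ be the distributional boundary of $E$.*

*Then*
$$(\mathscr H^m\llcorner E\cap A)_{(m/(m-1))}(\theta_V)\le\Gamma\big(\|V\partial E\|(U)+\nu(E)\big).$$

*Proof.* Assume the right hand side is finite. Apply 5.1 (2) with $V$, $f$, and $\nu$ replaced by $1_EV$, $1$, and $\|V\partial E\|+\nu\llcorner E$. ∎

**5.5 Corollary.** *Suppose $V$, $r$, $A$, $h$, and $\nu$ are as in 5.1 with $E=U$, except that (A)–(C) are replaced by*
$$\mathbf s(U)\le\tfrac14(1-\varepsilon)(N+1)\alpha r^m$$
*for a positive integer $N$. Suppose $f\in\mathbf T(V)$.*

*Then there is $\Upsilon\subset\mathbf R$ with $1\le\operatorname{card}\Upsilon\le N$ such that the conclusions of 5.1 hold for $g=\operatorname{dist}(f,\Upsilon)$, with the same $\Gamma$ and with $|f|$ replaced by $g$ in the definition of $\kappa$.*

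*Proof.* The argument is that of Hutchinson [Hut90, Theorem 3]. Choose $\Upsilon$ so that each component $I$ of $\mathbf R\setminus\Upsilon$ satisfies $\mathbf s(f^{-1}[I])\le\mathbf s(U)/(N+1)$. The functions $g_I=\operatorname{dist}(f,\mathbf R\setminus I)$ satisfy (A), are nonzero on disjoint sets, and sum to $g$. By 1.3, the associated numbers $\kappa_I$ satisfy $\sum_I\kappa_I^q\le\kappa^q$. All exponents on the left hand sides in 5.1 are at least $q$, so it suffices to sum the $q$-th powers of the estimates for $g_I$. ∎

## 6 Differentiability without density hypothesis

Approximate differentiability turns out to require no additional hypothesis. Differentiability in Lebesgue spaces does require one, and locally finite size suffices.

**6.1 Theorem.** *Suppose $V$ satisfies the general hypothesis and $f\in\mathbf T(V,Y)$.*

*Then, for $\|V\|$ almost all $a$, the $(\|V\|,m)$ approximate differential of $f$ at $a$ exists and*
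$$V\mathbf Df(a)=(\|V\|,m)\operatorname{ap}Df(a)\circ\operatorname{Tan}^m(\|V\|,a)_\natural .$$

*Proof.* By [Men16, 8.12, 8.17, 8.18, 11.1 (4)], assume $Y=\mathbf R$ and $0\le f\le1$. Let $\mu=|V\mathbf Df|\,\|V\|+\|\delta V\|$.

For rational $d>0$ and positive integers $j$, let $G$ be the set of points $a$ at which $f$ is approximately continuous with respect to $\|V\|$ and which satisfy $\mathbf B(a,1/j)\subset U$, $\theta_V(a)\ge d$, and
$$\|V\|\,\mathbf B(a,\sigma)\le\tfrac54d\alpha\sigma^m,\qquad\mu\,\mathbf B(a,\sigma)\le j\sigma^m\qquad\text{for }0<\sigma\le1/j .$$
These countably many sets cover $\|V\|$ almost all of $U$ by [Fed69, 2.9.13, 2.10.19].

Choose $L$ with $(1+1/L)^m\le6/5$. Suppose $a,b\in G$, $(L+1)|a-b|\le1/j$, and $z=f(a)-f(b)>0$. Let
$$W=\min\{1,(f-f(b))^+/z\}\,V,\qquad W'=V-W .$$
The density of $\|W\|$ at $a$ and that of $\|W'\|$ at $b$ are at least $d$. By 1.3, both $\|\delta W\|$ and $\|\delta W'\|$ are bounded by $\mu/z$.

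Apply 1.2 with $\varrho=L|a-b|$ to $W$ at $a$ and to $W'$ at $b$, and add the results:
$$2d\alpha\le\varrho^{-m}\|V\|\,\mathbf B(a,\varrho+|a-b|)+2j\varrho/z\le\tfrac32d\alpha+2j\varrho/z .$$
Thus $z\le4jL|a-b|/(d\alpha)$. Since $f$ is bounded, $f|G$ is Lipschitzian.

Let $g$ be a Lipschitzian extension of $f|G$. By 1.3, $V\mathbf Df=V\mathbf Dg$ almost everywhere on $\{f=g\}$. The conclusion holds for $g$ by [Men16, 8.7], and it transfers to $f$ almost everywhere on $\{f=g\}$ by [Men16, 11.1 (4)]. ∎

**6.2 Corollary.** *The measure theoretic coarea formula [Men16, 12.2] holds whenever $V$ satisfies the general hypothesis and $f\in\mathbf T(V)$. In particular, for almost all $y$, $\|V\partial\{f>y\}\|$ is the weight of an $m-1$ dimensional rectifiable varifold.*

*Proof.* The proof given there uses the density bound only through [Men16, 11.2], which 6.1 replaces. ∎

**6.3 Theorem.** *Suppose $V$ satisfies the general hypothesis, $\mathbf s(K)<\infty$ for compact $K\subset U$, $1\le q<m$, $\iota=mq/(m-q)$, $f\in\mathbf T(V,Y)$, and $\|V\mathbf Df\|\in\mathbf L_q^{\rm loc}(\|V\|)$. If $q=1$, suppose $|f|\in\mathbf L_1^{\rm loc}(\|\delta V\|)$. If $q>1$, suppose $\|\delta V\|=k\|V\|$ with $k,\,k|f|\in\mathbf L_q^{\rm loc}(\|V\|)$.*

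*Then, for $\|V\|$ almost all $a$,*
$$\lim_{r\to0+}r^{-m}\int_{\mathbf B(a,r)}\Big(\theta_V(x)^{1/m}\,\frac{|f(x)-f(a)-V\mathbf Df(a)(x-a)|}{|x-a|}\Big)^{\iota}\,d\|V\|x=0 .$$

*Proof.* By 6.1 and [Men16, 11.1 (2)], there are functions $f_i:U\to Y$ of class $1$ such that the sets $B_i=\{f=f_i\}$ cover $\|V\|$ almost all of $U$. Let $g_i=f-f_i$, and define the Radon measures
$$\mu_i=\|V\mathbf Dg_i\|\,\|V\|+|g_i|\,\|\delta V\|\ \text{ if }q=1,\qquad\mu_i=(\|V\mathbf Dg_i\|+k|g_i|)^q\|V\|\ \text{ if }q>1 .$$
Then $\mu_i(B_i)=0$. By [Fed69, 2.10.19 (4)], $\|V\|$ almost all $a\in B_i$ satisfy
$$\mu_i\,\mathbf U(a,2r)=o(r^m),\qquad\mathbf s(\mathbf U(a,2r)\setminus B_i)=o(r^m).$$
For such $a$ and small $r$, 5.1 (2) applies to $g_i$ in $\mathbf U(a,2r)$ with (A) and $h=0$. Writing $w=\theta_V^{\iota/m}$ and noting $m\iota/q=m+\iota$, one obtains
$$\int_{\mathbf B(a,r)}w|g_i|^\iota\,d\|V\|=o(r^{m+\iota}).$$
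Summation over dyadic annuli gives $\int_{\mathbf B(a,r)}w(x)|g_i(x)|^\iota|x-a|^{-\iota}\,d\|V\|x=o(r^m)$.

It remains to treat $f_i$. Applying 3.1 to $\zeta^qV$, for Lipschitzian cut-off functions $\zeta$, shows that $w$ is locally $\|V\|$ summable. Hence one may assume
$$\int_{\mathbf B(a,r)}|w-w(a)|\,d\|V\|=o(r^m),\qquad V\mathbf Df(a)=Df_i(a)\circ\operatorname{Tan}^m(\|V\|,a)_\natural .$$
The quotient $|f_i(x)-f_i(a)-V\mathbf Df(a)(x-a)|/|x-a|$ is then bounded near $a$ and has approximate limit $0$ there. Its contribution is therefore $o(r^m)$ as well. ∎

**6.4 Corollary.** *Suppose $V$ is an $m$ dimensional curvature varifold with tangent plane map $\tau$, $1<p<m$, and $\|V\mathbf D\tau\|\in\mathbf L_p^{\rm loc}(\|V\|)$.*

*Then, for $\|V\|$ almost all $a$,*
$$\lim_{r\to0+}r^{-m}\int_{\mathbf B(a,r)}\Big(\frac{|\tau(x)-\tau(a)-V\mathbf D\tau(a)(x-a)|}{|x-a|}\Big)^{mp/(m-p)}\,d\|V\|x=0 .$$

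*Proof.* By [Men16, 15.6], $\tau$ is weakly differentiable, $\|\delta V\|=|\mathbf h(V,\cdot)|\,\|V\|$, and $\mathbf h(V,\cdot)$ is a trace of $V\mathbf D\tau$. Since $\tau$ is bounded and $V$ is integral, 6.3 applies with $q=p$. ∎

**6.5 Example.** The hypothesis on the size cannot be omitted from 6.3. Let $V$ consist of a plane $P$ with multiplicity $1$ and of parallel planes at distances $2^{-j}$ with multiplicities $j^{-2}$. Let $f=0$ on $P$ and $f=1$ elsewhere.

Then $\delta V=0$, $f\in\mathbf T(V)$, and $V\mathbf Df=0$. For $a\in P$ and $r=2^{1-j}$, the expression in 6.3 is at least a positive multiple of $2^{j\iota}j^{-2(1+\iota/m)}$, which tends to $\infty$.
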